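\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\PRTLS}{PRTL$^*$}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ibar}{\overline{\mathbb{I}}}
\newcommand{\until}{\mathbin{\mathcal{U}}}
\newcommand{\be}{\mathtt{be}}
\newcommand{\obs}{\mathit{obs}}
\newcommand{\inc}{\mathtt{inc}}
\newcommand{\dec}{\mathtt{dec}}
\newcommand{\zero}{\mathtt{zero}}
\newcommand{\lit}[1]{\mathsf{#1}}

\begin{document}

\title{A Direct Proof that Model Checking Cognitive Trust is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Model Checking Cognitive Trust is Undecidable}
\institute{}
\maketitle

\begin{abstract}
Huang, Kwiatkowska and Olejnik proved that model checking their logic of cognitive trust, \PRTLS, is undecidable, even for a single agent and a trivial guarding mechanism. Their proof rests on the undecidability of emptiness for probabilistic automata. We give a one-page proof that starts from the halting problem for counter machines and uses only Bayes' rule: the agent's log-odds on two hidden bits are the two counters. A second instance of the same construction handles formulas with a single belief test, as well as pro-attitude synthesis. It also shows that the supremum of the reachable beliefs cannot be approximated, and it yields the theorem on probabilistic automata as a corollary.
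\end{abstract}

\section{Introduction}

A person who decides whether to rely on a robot acts on beliefs formed by watching it. To verify such decisions one needs a logic that can follow beliefs as evidence accumulates. Huang, Kwiatkowska and Olejnik~\cite{HKO} proposed the probabilistic rational temporal logic \PRTLS\ for this purpose. It is interpreted over autonomous stochastic multiagent systems (ASMAS), whose agents remember all their observations, hold Bayesian beliefs, and adopt goals and intentions subject to guards on those beliefs.

The main theorem of~\cite{HKO}, which motivates the study of restricted fragments there, is that model checking \PRTLS\ is undecidable. This holds even when the guards are trivial and there is only one agent. The proof encodes a probabilistic automaton as an ASMAS. The encoding is short because the difficulty lies in the result that it invokes, the undecidability of emptiness for probabilistic automata.

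We show that this result is not needed. By Bayes' rule, an observation that is twice as likely under a hypothesis as under its negation adds one to the binary log-odds of the hypothesis. An observation that is half as likely subtracts one. A Bayesian agent therefore keeps a counter, and comparing its belief with $1/2$ tests the sign of that counter. Two hypotheses give a two-counter machine.

Our contributions are the following.
\begin{itemize}
\item We prove the theorem directly from the halting problem. The formula is fixed, and the agent sees everything except two bits that never change.
\item We give a second short proof that uses the same formulas as~\cite{HKO}, with one belief test. It covers strict and non-strict thresholds at once, gives an arbitrarily wide gap, and settles the companion theorem on pro-attitude synthesis.
\item We deduce the undecidability of emptiness for probabilistic automata, in the gap form of Condon and Lipton.
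\end{itemize}
The only result that we import is Minsky's theorem on counter machines. The complexity bounds for the decidable fragments of~\cite{HKO} are separate results, which we do not revisit.

Section~\ref{sec:related} reviews earlier proofs, and Section~\ref{sec:systems} fixes the definitions. Section~\ref{sec:complexity} states the theorems and explains the ideas, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:general} is the complete proof of the main theorem. Appendix~\ref{app:single} proves the remaining statements.

\section{Related Work}\label{sec:related}

Before~\cite{HKO}, van der Meyden and Patra~\cite{MP} proved undecidability for a temporal logic of subjective probability with perfect recall. They too reduce from probabilistic automata.

The emptiness theorem for these automata is often cited from Paz~\cite{Paz} and is due to Nasu and Honda~\cite{NH}. Rote~\cite{Rote} surveys and streamlines its proofs, which fall into two families. The first~\cite{NH,Claus,GO,RoteFixed} passes through Post's correspondence problem (PCP). It encodes words as numbers and expresses their equality by a quadratic inequality, with a further step for a strict threshold. Rote's account of the basic result takes about three pages from PCP, and recent lecture notes~\cite{Bollig} also follow this route. The second family begins with Condon and Lipton~\cite{CL}. They write the configurations of a counter machine in unary and compare consecutive ones by Freivalds' equality test~\cite{Freivalds}. Table~\ref{tab:routes} compares these routes with ours.

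\begin{table}
\caption{Steps between the halting problem and model checking}
\label{tab:routes}
\centering
\begin{tabular}{p{3.1cm}p{8.6cm}}
\toprule
Route & Intermediate steps\\
\midrule
\cite{HKO} with PCP & PCP; words as numbers; quadratic equality test; probabilistic automaton; encoding as an ASMAS\\
\cite{HKO} with \cite{CL} & unary configurations; equality test; aggregation of tests; repetition; encoding as an ASMAS\\
Appendix~\ref{app:general} & encoding as an ASMAS, with diagonal weights\\
Appendix~\ref{app:single} & decrement gadget; encoding as an ASMAS, with one monotone product per counter\\
\bottomrule
\end{tabular}
\end{table}

Our proofs use several known ideas. Storing a counter in the exponent of a numerical quantity is standard, for example for hybrid automata~\cite{HKPV}. Weighted automata that read a sequence of instructions and track both a counter and its negative appear in~\cite{ABK,CHO}. The inequality behind our second proof, $K^c+K^{-c}\geq2$, is the one behind Freivalds' test. The closest work to that proof is by Dimitrijevs and Yakary{\i}lmaz~\cite{DY}, who multiply such tests over pairs of unary blocks and condition on a rare event. The restart in Corollary~\ref{cor:pa} is the repetition idea of~\cite{Freivalds,CL}, in the form described in~\cite{DY}.

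What we add is the use of posterior odds as the counters, and the treatment of a zero test as the averaging of two weights. We have not found either reduction in the literature.

\section{Stochastic Systems, Beliefs and Counter Machines}\label{sec:systems}

A lower bound for a subclass of ASMAS holds for the whole class. We therefore recall the definitions of~\cite{HKO} only for one agent with one action and no goals, and omit the agent's name from the operators.

\subsection{Single-Agent Systems}

\paragraph{\bf Paths and Beliefs}
A system $\cM$ has a finite state set $S$, a rational initial distribution $\mu_0$, a rational stochastic matrix $T$, a labelling by atomic propositions, and an observation function $\obs$ on $S$. A \emph{temporal path} is a sequence $\rho=s_0\ldots s_n$ whose probability $\Pr(\rho)=\mu_0(s_0)\prod_{j<n}T(s_j,s_{j+1})$ is positive. The agent sees $\obs(\rho)=\obs(s_0)\ldots\obs(s_n)$. Its belief in a proposition $p$ is
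\begin{equation}\label{eq:belief}
\be(\rho,p)=
\frac{\sum_{\rho':\ \obs(\rho')=\obs(\rho),\ \rho'\text{ ends in a $p$-state}}\Pr(\rho')}
{\sum_{\rho':\ \obs(\rho')=\obs(\rho)}\Pr(\rho')}.
\end{equation}

\paragraph{\bf Formulas}
The formula $\B^{\bowtie q}p$ holds at $\rho$ if $\be(\rho,p)\bowtie q$. The formula $\exists(\phi_1\until\phi_2)$ holds at $s_0\ldots s_k$ if some temporal extension $s_0\ldots s_n$ satisfies $\phi_2$, while $s_0\ldots s_j$ satisfies $\phi_1$ for $k\leq j<n$. Boolean connectives, $\exists\Diamond$ and $\forall\Box$ are as usual. The \emph{model checking problem} asks whether $\cM\models\phi$, that is, whether $\phi$ holds at every state in the support of $\mu_0$.

\paragraph{\bf Intentions and Guards}
Each state records an intention, which the agent observes and $T$ preserves. A cognitive step changes the intention and nothing else, and in our systems every such step is legal. Each intention has a formula as its \emph{guard}. The guarding mechanism is \emph{trivial} if all guards are $\lit{true}$.

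\emph{Pro-attitude synthesis} produces the strategy that, at $\rho$, chooses uniformly among the intentions whose guards hold at $\rho$. The formula $\Ibar\phi$ holds at $\rho$ if $\phi$ holds after a change to one of these intentions. Except in Theorem~\ref{thm:synth}, our systems have a single intention, guarded by $\lit{true}$.

\begin{remark}
We tacitly give every state an observable bit, initially $0$, which each temporal step flips. It alters no probability and lets the agent tell temporal steps from cognitive ones, so~\eqref{eq:belief} is the belief function of~\cite{HKO}. The other standing assumptions of~\cite{HKO} hold as well. There is one action, the same cognitive steps are available everywhere, our guards depend only on the observation history, and a lone agent needs no preference functions.
\end{remark}

\subsection{Counter Machines}

A \emph{$k$-counter machine} $\cC$ is a finite directed multigraph with a start vertex and a different halting vertex. Each edge carries an instruction $\inc_i$, $\dec_i$ or $\zero_i$, where $1\leq i\leq k$. A \emph{walk} is a finite, possibly empty, sequence of consecutive edges from the start vertex. For a walk $w$, let $c_i(w)\in\mathbb{Z}$ be the number of its $\inc_i$ edges minus the number of its $\dec_i$ edges.

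\begin{definition}
A walk is a \emph{run} if each of its prefixes $w$ satisfies, for all $i$,
\begin{description}
\item[\rm(N)] $c_i(w)\geq0$, and
\item[\rm(Z)] $c_i(w)=0$ if $w$ ends with a $\zero_i$ edge.
\end{description}
The machine \emph{halts} if some run ends at the halting vertex.
\end{definition}

The usual instruction ``if counter $i$ is zero then jump, else decrement it'' is a pair of edges $\zero_i$ and $\dec_i$ leaving one vertex. Minsky's theorem~\cite[Chapter~14]{Minsky} states that \emph{it is undecidable whether a given two-counter machine halts}.

\section{Model Checking Complexity}\label{sec:complexity}

\subsection{The General Problem}

The following is the undecidability theorem of~\cite[Section~10]{HKO}. Its last sentence is a by-product of our proof.

\begin{theorem}\label{thm:main}
No algorithm solves the model checking problem for \PRTLS, even on single-agent systems with a trivial guarding mechanism. This remains so for one fixed formula and an agent who observes all of the state except two bits that never change.
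\end{theorem}

The system takes a random walk through a two-counter machine, in full view of the agent and with no regard for the counters. Hidden bit $i$, when set, makes $\inc_i$ edges twice as likely and $\dec_i$ edges half as likely. After a walk $w$ the agent's odds on this bit are $2^{c_i(w)}$, so the formula can check (N) and (Z) by comparing beliefs with $1/2$. Appendix~\ref{app:general} gives the proof.

\begin{example}
Alice thinks that Bob is equally likely to be an investor or an opportunist. In each round, independently, an investor shares with probability $2/3$ and an opportunist with probability $1/3$. Suppose that Bob has shared $a$ times and refused $b$ times. Then Alice's odds that he is an investor are $2^{a-b}$, and her belief is at least $1/2$ exactly when $a\geq b$. \hfill$\Box$
\end{example}

\subsection{A Single Belief Test}

The formula of Theorem~\ref{thm:main} consults the agent's beliefs at every step, whereas the reduction in~\cite[Appendix~A]{HKO} consults them once. The same construction, with other weights, gives this sharper form too.

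\begin{theorem}\label{thm:gap}
From a two-counter machine $\cC$ and a rational $\varepsilon\in(0,1/2)$ one can compute a single-agent system $\cM$ with a trivial guarding mechanism such that
\begin{itemize}
\item if $\cC$ halts, then $\cM\models\exists\Diamond\,\B^{>1-\varepsilon}\lit{final}$, and
\item if $\cC$ does not halt, then $\cM\models\forall\Box\,\B^{<\varepsilon}\lit{final}$.
\end{itemize}
Hence, for every fixed rational $q\in(0,1)$ and ${\bowtie}\in\{\geq,>\}$, it is undecidable whether $\cM\models\exists\Diamond\,\B^{\bowtie q}\lit{final}$.
\end{theorem}

Here a counter value $c$ is stored as a pair of weights $(K^c,K^{-c})$ for a large constant $K$, and a zero test replaces both weights by their mean. A correct test changes nothing. An incorrect one makes the product of the weights large, and no later instruction can reduce it. One look at the end therefore reveals whether any test was incorrect. Appendix~\ref{app:single} gives the proof.

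Using the belief test as a guard gives the synthesis theorem of~\cite{HKO}. We state it for the decision problem used in the proof there.

\begin{theorem}\label{thm:synth}
Pro-attitude synthesis is undecidable. More precisely, fix $q$ and $\bowtie$ as above, and consider single-agent systems with two intentions, guarded by $\lit{true}$ and $\B^{\bowtie q}\lit{final}$. If $\lit{found}$ labels the states with the second intention, it is undecidable whether $\cM\models\exists\Diamond\,\Ibar\,\lit{found}$.
\end{theorem}

Finally, we recover the result on which the earlier proofs rest. A \emph{probabilistic automaton} has a rational initial distribution, a rational stochastic matrix for each letter, and a set of accepting states.

\begin{corollary}[Condon and Lipton~\cite{CL}]\label{cor:pa}
Fix a rational $\varepsilon\in(0,1/2)$. No algorithm distinguishes the probabilistic automata that accept some word with probability above $1-\varepsilon$ from those that accept every word with probability at most $\varepsilon$.
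\end{corollary}

\section{Conclusions}\label{sec:concl}

Model checking \PRTLS\ is undecidable because Bayesian updating counts and belief thresholds test the count. The proof uses no trust operator, no nested belief and no change in the hidden state. In particular, assuming that the unknown attitudes of other agents are static does not by itself restore decidability, since two unknown bits already suffice.

\appendix

\section{Undecidability from Two Hidden Bits}\label{app:general}

\paragraph{\bf The System}
Let $\cC$ be a counter machine with edge set $E$. Choose a finite set $H$ of hidden values and a positive rational row vector $x$ indexed by $H$. For each $e\in E$ choose a nonnegative rational $H\times H$ matrix $W_e$ with positive diagonal. Let $D$ be an integer larger than the sum of all entries of all the $W_e$, and let $\iota$ be a dummy edge entering the start vertex. The system $\cM$ is defined as follows.
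\begin{itemize}
\item The states are the pairs $(e,h)$ with $e\in E\cup\{\iota,\bot\}$ and $h\in H$, and $\obs(e,h)=e$.
\item The initial states are the $(\iota,h)$, with probabilities proportional to $x(h)$.
\item If $e'\in E$ leaves the vertex that $e$ enters, then $(e,h)$ moves to $(e',h')$ with probability $W_{e'}(h,h')/D$. All remaining probability goes from $(e,h)$ to $(\bot,h)$, which is absorbing and carries no label.
\end{itemize}
Say that a path \emph{shows} the walk $w$ if its observation is $\iota w$. Every temporal path that avoids $\bot$ shows a walk. Conversely, every walk is shown by a path from each initial state, namely the path that keeps $h$ constant.

For $w=e_1\ldots e_n$, summing over the intermediate hidden values gives the total probability of the paths that show $w$ and end with hidden value $h$. It equals $x_w(h)/(D^n\sum_g x(g))$, where
\[
x_w=xW_{e_1}\cdots W_{e_n}.
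\]
The denominator cancels in~\eqref{eq:belief}. Thus \emph{on a path showing $w$, the agent's belief about the hidden value is proportional to $x_w$}.

\paragraph{\bf Proof of Theorem~\ref{thm:main}}
Let $\cC$ have two counters. Take $H=\{0,1\}^2$ and $x=(1,1,1,1)$. Let $W_e$ be diagonal, with entry $2^{h_i}$, $2^{-h_i}$ or $1$ at $h=(h_1,h_2)$ according as $e$ carries $\inc_i$, $\dec_i$ or $\zero_i$. For $e\neq\bot$, label $(e,h)$ by $p_i$ if $h_i=1$, by $z_i$ if $e$ carries $\zero_i$, and by $\lit{halt}$ if $e$ enters the halting vertex.

Then $x_w(h)=2^{c_1(w)h_1}\,2^{c_2(w)h_2}$, so on a path $\rho$ showing $w$,
\[
\be(\rho,p_i)=\frac{2^{c_i(w)}}{1+2^{c_i(w)}}.
\]
This is at least $1/2$ iff $c_i(w)\geq0$, and at most $1/2$ iff $c_i(w)\leq0$. Hence
\[
\mathit{ok}\;=\;\bigwedge_{i=1,2}\Bigl(\B^{\geq1/2}p_i\;\wedge\;\bigl(z_i\Rightarrow\B^{\leq1/2}p_i\bigr)\Bigr)
\]
holds at $\rho$ iff $w$ satisfies (N) and (Z), and it holds at all prefixes of $\rho$ iff $w$ is a run. A path that ends in a $\lit{halt}$ state avoids $\bot$. Therefore
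\[
\cM\models\exists\bigl(\mathit{ok}\until(\mathit{ok}\wedge\lit{halt})\bigr)
\quad\text{iff}\quad\cC\text{ halts},
\]
and Minsky's theorem completes the proof. \qed

\section{Undecidability with a Single Belief Test}\label{app:single}

We first remove the need to check (N). Call a walk \emph{exact} if all its prefixes satisfy (Z) and all counters are zero at its end.

\begin{lemma}\label{lem:exact}
From a two-counter machine $\cC$ one can compute a three-counter machine $\cC'$ such that $\cC$ halts iff $\cC'$ has an exact walk to its halting vertex.
\end{lemma}

\begin{proof}
Add loops $\dec_1$ and $\dec_2$ at the halting vertex. This does not affect halting, and it lets a halting run empty its counters. Then replace every $\dec_i$ edge by a gadget, with fresh inner vertices and two cycles, whose traversals spell
\[
\dec_i\;(\dec_i\,\inc_3)^r\;\zero_i\;(\inc_i\,\dec_3)^t\;\zero_3\qquad(r,t\geq0).
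\]
If the gadget is entered with $c_i=n$ and $c_3=0$, both tests are correct iff $r=t=n-1$. This is possible iff $n\geq1$, and the gadget is then left with $c_i=n-1$ and $c_3=0$. By induction, the walks of $\cC'$ that end at an old vertex and have only correct tests are precisely the expansions of runs, with the same final values of $c_1,c_2$ and with $c_3=0$. \qed
\end{proof}

\paragraph{\bf The Weights}
Fix an integer $m>6/\varepsilon$ and put $K=m^2$. Apply the construction of Appendix~\ref{app:general} to $\cC'$ with $H=\{0,\pm1,\pm2,\pm3\}$, $x(0)=m$, and $x(h)=1$ for $h\neq0$. An instruction on counter $i$ changes only the pair $(a,b)$ of coordinates $i$ and $-i$, which it maps to
\[
\inc_i:\ \Bigl(Ka,\frac bK\Bigr),\qquad
\dec_i:\ \Bigl(\frac aK,Kb\Bigr),\qquad
\zero_i:\ \Bigl(\frac{a+b}2,\frac{a+b}2\Bigr).
\]
These maps are linear, and their matrices $W_e$ are nonnegative with positive diagonal. Note that $x_w(0)=m$ for every walk $w$. Put $\sigma(w)=\sum_{h\neq0}x_w(h)$.

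\begin{lemma}\label{lem:gap}
If $w$ is exact then $\sigma(w)=6$. Otherwise $\sigma(w)>K$.
\end{lemma}

\begin{proof}
As long as all tests of counter $i$ are correct, its pair is $(K^{c_i},K^{-c_i})$. An exact walk therefore ends with three pairs $(1,1)$. If all tests are correct but some final counter is nonzero, its pair has sum greater than $K$.

In the remaining case, the first incorrect test averages a pair $(K^c,K^{-c})$ with $c\neq0$. Both entries then exceed $K/2$, so $ab>K^2/4$. No instruction decreases $ab$, because $((a+b)/2)^2\geq ab$. Hence at the end $a+b\geq2\sqrt{ab}>K$. \qed
\end{proof}

\paragraph{\bf Proof of Theorem~\ref{thm:gap}}
Label by $\lit{final}$ the states $(e,0)$ in which $e$ enters the halting vertex. The belief in $\lit{final}$ is $m/(m+\sigma(w))$ on a path showing a walk $w$ to that vertex, and $0$ on every other temporal path. By Lemma~\ref{lem:gap}, the first value is
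\[
\frac m{m+6}>1-\varepsilon\ \text{ if $w$ is exact},
\qquad\text{and less than }\ \frac m{m+m^2}<\varepsilon\ \text{ otherwise}.
\]
Lemma~\ref{lem:exact} now gives both claims. For a threshold $q$, take $\varepsilon<\min(q,1-q)$. \qed

\medskip
To have a single initial state, as in the reduction of~\cite{HKO}, add a fresh unlabelled state with its own observation and let it move according to $\mu_0$.

\paragraph{\bf Proof of Theorem~\ref{thm:synth}}
Take two copies of the system of Theorem~\ref{thm:gap}, one for each intention, and start in the first. Temporal paths stay in the first copy and give the same beliefs as before. The guard of the first intention is $\lit{true}$, so the synthesised strategy is always defined. It gives the second intention positive probability at $\rho$ iff $\B^{\bowtie q}\lit{final}$ holds at $\rho$. Thus the new system satisfies $\exists\Diamond\,\Ibar\,\lit{found}$ iff the old one satisfies $\exists\Diamond\,\B^{\bowtie q}\lit{final}$. \qed

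\paragraph{\bf Proof of Corollary~\ref{cor:pa}}
The automaton has the states $(e,h)$ and the initial distribution $\mu_0$ of the system of Theorem~\ref{thm:gap}. It also has two absorbing states $\mathit{acc}$ and $\mathit{rej}$, and only $\mathit{acc}$ is accepting. Its letters are the edges of $\cC'$ and a symbol $\#$.

An edge $e'$ moves $(e,h)$ to $(e',h')$ with the same probability as $T$ does, and to $(\bot,h)$ with the remaining probability. The letter $\#$ sends each $(\bot,h)$ back to the distribution $\mu_0$, the $\lit{final}$ states to $\mathit{acc}$, and all other $(e,h)$ to $\mathit{rej}$.

Started in $\mu_0$, a block $w\#$ either restarts the automaton in $\mu_0$ or ends in absorption. Absorption has positive probability iff $w$ is a walk. Conditioned on absorption, the probability of $\mathit{acc}$ is the belief in $\lit{final}$ after $w$. If $\cC$ does not halt, this is below $\varepsilon$ for every such block, so every word is accepted with probability at most $\varepsilon$. If $\cC$ halts, let $w$ be an exact walk to the halting vertex. The acceptance probability of $(w\#)^n$ then tends to $m/(m+6)>1-\varepsilon$. \qed

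\end{document}
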